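\documentclass{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{oldthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\fR{\mathbb{R}}
\def\fZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\bW{\mathbf{W}}
\def\const{\mathrm{const}\,}

\begin{document}

\title[Stable Sets of the Universal Area-Preserving Map]{Stable Sets of the
Universal Area-Preserving Map Associated with Period Doubling: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Period doubling in area-preserving maps of the plane is governed by the
renormalization fixed point $F_*$ of Eckmann, Koch and Wittwer. Gaidashev and
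Johnson proved that every infinitely renormalizable map near $F_*$ has a
``stable'' Cantor set, with zero Lyapunov exponents and Hausdorff dimension at
most $0.5324$, and that two such sets are bi-Lipschitz conjugate when the
renormalizations converge fast enough.

We give a short proof of their theorem, with the dimension bound $1/2$. In the
variables of the generating function, the two maps that generate the Cantor
set contract the maximum norm by a factor smaller than $1/4$ on the whole real
domain. We check this by hand from published Taylor coefficients of the fixed
point, and deduce every part of the theorem from it and from the matching
lower bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Period-doubling cascades in families of area-preserving maps have scaling
ratios that do not depend on the family, and that differ from those of
unimodal maps \cite{CEK}. The explanation is a hyperbolic fixed point $F_*$ of
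a {\it renormalization} operator, whose existence was established with a
computer in \cite{EKW1,EKW2}. Maps on its stable manifold are called {\it
infinitely renormalizable}.

For strongly dissipative H\'enon-like maps, de Carvalho, Lyubich and Martens
\cite{dCLM} used {\it presentation functions} to construct an invariant Cantor
set carrying the adding machine, and found that it is not rigid. The
conservative case was taken up by Gaidashev and Johnson. In \cite{GJ1} they
found horseshoes for maps near $F_*$. In \cite{GJ2} they showed that, for
infinitely renormalizable maps, rescaled horseshoes accumulate on a Cantor set
with zero Lyapunov exponents, and that this set is ``weakly rigid''. Their
proof builds the set twice, from structural stability of the horseshoes and
from presentation functions. It relies on computer verification of trapping
regions, of their separation, and of derivative bounds on them. Later,
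Gaidashev, Johnson and Martens \cite{GJM} obtained $C^{1+\alpha}$ rigidity,
using the spectral estimates of \cite{GJ3} and computer bounds on fourfold
compositions of presentation functions.

In this paper we reprove the main theorem of \cite{GJ2}. We describe a point
by its position $x$ and the position $y$ of its image. The presentation
functions then become
$$(x,y)\mapsto(\lambda x,z(x,y)),\qquad (x,y)\mapsto(z(x,y),\lambda y),$$
where $z$ is the midpoint function that defines renormalization. One
application of the mean value theorem to the equation for $z$ bounds their
contraction from above and below. The trapping region is a square, and the
separation can be read off the formulas. Rigidity reduces to a single
recursive inequality for difference quotients.

We quote three computer-assisted results: the existence and hyperbolicity of
the fixed point, an enclosure of its Taylor coefficients \cite{Gai} (see
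Remark \ref{two}), and the existence of a horseshoe. None of them concerns the
Cantor set or the presentation functions. No result of \cite{GJ2} or
\cite{GJM} is used, and the remaining arithmetic is done in the text.

Several ideas are borrowed. The coding by nested pieces is that of iterated
function systems \cite{Hut}, as used in \cite{dCLM,GJ2}. The halving of
Lyapunov exponents under renormalization is used in \cite{GJ2,GJM}, as is the
balance between convergence of renormalizations and non-conformality of the
presentation functions. Comparing two Cantor sets one renormalization level at
a time is the scheme of \cite{GJM}. The map $(z(x,y),\lambda y)$ appears in
the study of the fixed point equation by Gaidashev and Koch \cite{GK}, who
also observed that the generating function is nearly of H\'enon type.

\section{Renormalization of reversible area-preserving maps}

We write $s_1,s_2$ for the partial derivatives of a function $s(x,y)$. Let
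$\cA$ be the Banach space of real series
$s=\sum c_{ij}(x-0.5)^i(y-0.5)^j$ with
$$\|s\|=\sum|c_{ij}|\,1.6^{i+j}<\infty,\qquad s_1(x,y)=s_1(y,x).$$
They converge on the bi-disk $|x-0.5|,|y-0.5|<1.6$, whose real slice is
$$\Omega=(-1.1,\,2.1)^2 .$$
A {\it generating function} $s$ defines a reversible map
\begin{equation}\label{sdef}
F:\ (x,-s(y,x))\mapsto(y,s(x,y)).
\end{equation}
As in \cite{GJ1}, its domain $\cD$ consists of the points $(x,-s(y,x))$ with
$(x,y)$ in the bi-disk. The symmetry of $s_1$ gives $\det DF=1$.

\begin{definition}
The renormalization of $s$ is
\begin{equation}\label{ren}
\cR[s](x,y)=\mu^{-1}s(z(x,y),\lambda y).
\end{equation}
Here $\lambda$ solves $s(\lambda,1)+s(0,1)=0$, the {\it midpoint function} $z$
is the analytic solution of
\begin{equation}\label{mid}
s(\lambda x,z)+s(\lambda y,z)=0
\end{equation}
with $z(1,0)=1$, and $\mu=z_1(1,0)$. We denote by $R[F]$ the map generated by
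$\cR[s]$, and set $\Lambda_F(x,u)=(\lambda x,\mu u)$.
\end{definition}

\begin{oldthm}[\cite{EKW1,EKW2}]\label{EKW}
The operator $\cR$ has a fixed point $s^*\in\cA$, near which $\cR$, $\lambda$
and $\mu$ are well defined and analytic. The derivative $D\cR[s^*]$ is compact
and hyperbolic, with two expanding eigenvalues. The scalings of $s^*$ satisfy
$$-0.249<\lambda_*<-0.248,\qquad 0.061<\mu_*<0.062 .$$
\end{oldthm}

The map generated by $s^*$ is denoted by $F_*$.

\begin{definition}
Let $\bW(\varrho)$ be the set of maps \eqref{sdef} such that $s$ lies on the
local stable manifold of $s^*$ and $\|s-s^*\|<\varrho$. Let
$\bW_\omega(\varrho)$ consist of those for which, in addition,
$\|\cR^n[s]-s^*\|=O(\omega^n)$.
\end{definition}

Thus $\bW_\omega(\varrho)$ contains the submanifold of finite codimension that
bears this name in \cite{GJ2}.

To locate $s^*$ we use the norm $N(\sum c_{ij}x^iy^j)=\sum|c_{ij}|\,1.75^{i+j}$.

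\begin{oldthm}[\cite{Gai}]\label{Taylor}
One has $N\bigl(s^*/s^*(0,0)-P\bigr)<0.005$, where
$P=10^{-6}\sum p_{ij}x^iy^j$ and the $p_{ij}$ are
$$
\begin{array}{c|rrrrrrr}
 & i=0 & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
j=0 & 1000000 & -1027620 & 29366 & -1877 & 141 & -12 & 1\\
j=1 & -242962 & 58733 & -5937 & 609 & -65 & 7 & -1\\
j=2 & -877648 & -5630 & 914 & -133 & 18 & -2 & 0\\
j=3 & -1468 & 563 & -129 & 25 & -4 & 1 & 0
\end{array}
$$
\end{oldthm}

This is the table of \cite[Section 5]{Gai}, where generating functions are
scaled to equal $1$ at the origin, rounded to six decimals. The remark after
Main Theorem 1 there gives the rigorous bound $0.00369$ for the unrounded
table, and rounding adds less than $0.0004$.

\begin{remark}\label{two}
The fixed point has been enclosed by computer twice: in $\cA$ in \cite{EKW2},
and in the norm $N$ in \cite{GJ3}. Theorem \ref{Taylor} was computed from the
second enclosure, and we follow \cite{Gai} and \cite[Section 2]{GJM} in
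treating both as enclosures of $s^*$. The authors of \cite{GJ3} point out that
they do not prove exact coincidence; they report that the two enclosures
differ by a tiny amount on every common bi-disk. Exact coincidence is not
needed here. Theorem \ref{Taylor} serves only to obtain \eqref{close} below,
an inequality on a real square well inside a common bi-disk, which tolerates a
further error of $0.02$ in the values and first derivatives.
\end{remark}

\section{Hyperbolic sets for maps near $F_*$}

The next result is needed only for part 1) of the Main Theorem.

\begin{oldthm}[{\cite[Main Theorem 2]{GJ1}}]\label{horse}
If $s$ is close enough to $s^*$, then $G=F\circ F\circ F$ has a compact
invariant hyperbolic set $\cC_G\subset\fR^2$ in its domain of analyticity, on
which it is conjugate to the full shift on two symbols.
\end{oldthm}

Hence $H_F=\cC_G\cup F(\cC_G)\cup F^2(\cC_G)$ is a compact invariant
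hyperbolic set for $F$. We will need no information on its position.

We measure the hyperbolicity of a compact invariant set $X$ by
$$\chi(F,X)=\lim_{m\to\infty}\frac1m\log\max_{p\in X}\|DF^m(p)\| .$$
The limit exists by subadditivity, and is at most $\log\max_X\|DF\|$. Since
$\det DF=1$, a Euclidean unit vector $v$ satisfies
$\|DF^m\|^{-1}\le\|DF^mv\|\le\|DF^m\|$. So every Lyapunov exponent at every
point of $X$ has absolute value at most $\chi(F,X)$.

\section{Statement of results}

Let $\fZ_2$ be the group of dyadic integers $w=\sum_{k\ge0}w_k2^k$,
$w_k\in\{0,1\}$. The {\it adding machine} is the map $w\mapsto w+1$.

\begin{mainthm}
There is $\varrho>0$ such that every $F\in\bW(\varrho)$ has an invariant
Cantor set $\cC_F^\infty\subset\cD$, at each point of which all Lyapunov
exponents vanish. Moreover:
\begin{itemize}
\item[1)] $\cC_F^\infty$ is the Hausdorff limit of invariant hyperbolic sets
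$\cC_F^k$ with $\chi(F,\cC_F^k)\le\const 2^{-k}$.
\item[2)] $\dim_H\cC_F^\infty<1/2$.
\item[3)] $F|_{\cC_F^\infty}$ is topologically conjugate to the adding machine.
\item[4)] If $\omega\le1/10$ and $F,\tilde F\in\bW_\omega(\varrho)$, then
$F|_{\cC_F^\infty}$ and $\tilde F|_{\cC_{\tilde F}^\infty}$ are conjugate by a
bi-Lipschitz map, and the two sets have the same Hausdorff dimension. This
applies in particular whenever
\begin{equation}\label{omega}
\omega\le\min\left\{\frac{\mu_*}{|\lambda_*|},\
\frac{\inf_{p\in\cD,\,\|v\|=1}\|\Lambda_*DF_*(p)v\|}
{\sup_{p\in\cD,\,\|v\|=1}\|\Lambda_*DF_*(p)v\|}\right\},
\qquad \Lambda_*=\Lambda_{F_*}.
\end{equation}
\end{itemize}
\end{mainthm}

The theorem of \cite{GJ2} has the bound $0.5324$ in 2) and the hypothesis
\eqref{omega} in 4).

\section{Presentation functions in the variables $(x,y)$}

From now on $|\cdot|$ is the maximum norm on $\fR^2$, and
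$$J=[-0.6,\,0.3],\qquad K=[0.65,\,1.3],\qquad Q=[-0.6,\,1.3]^2\subset\Omega .$$
Let $\cU$ be a small ball about $s^*$ on which $-0.249<\lambda<-0.248$. We
compare the multiple $\sigma=-s/s^*(0,0)$ of $s\in\cU$ with
$$q(x,y)=-1+1.03\,x+0.24\,y-0.03\,x^2-0.06\,xy+0.88\,y^2 .$$

\begin{lemma}\label{bounds}
If $\cU$ is small enough, then for all $s\in\cU$
\begin{equation}\label{close}
|\sigma-q|,\ |\sigma_1-q_1|,\ |\sigma_2-q_2|<0.16\quad\text{on }Q .
\end{equation}
Consequently,
\begin{itemize}
\item[i)] $\sigma_1>0.7$ on $Q$;
\item[ii)] $\sigma(x,0.65)<0<\sigma(x,1.3)$ for $x\in J$;
\item[iii)] $0.75<\sigma_1<1.2<\sigma_2<2.75$ on $J\times K$.
\end{itemize}
\end{lemma}

\begin{proof}
The polynomial $10^6(P+q)$ has terms of total degrees $1,\dots,8$ only. In
these degrees the absolute values of its coefficients add up to
$$5342,\quad 4253,\quad 14912,\quad 2227,\quad 339,\quad 51,\quad 7,\quad 1 .$$
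So $N(P+q)<0.131$, and $N(\sigma-q)<0.14$ for $s=s^*$ by Theorem \ref{Taylor}.
Since $k\cdot1.3^{k-1}\le1.75^k$ for all $k\ge0$, a series $f$ and its first
partial derivatives are bounded on $Q$ by $N(f)$. This proves \eqref{close}
for $s^*$, with $0.02$ to spare, and hence for all nearby $s$.

We have $q_1=1.03-0.06(x+y)$ and $q_2=0.24-0.06x+1.76y$. On $Q$,
$q_1\ge0.874$, which gives i). Next, $q(0.3,0.65)=-0.1776$ and
$q(-0.6,1.3)=0.2172$, which together with i) gives ii). On $J\times K$ we have
$0.934\le q_1\le1.027$ and $1.366\le q_2\le2.564$, which gives iii).
\end{proof}

Define a chart and two {\it presentation functions} on $\Omega$ by
\begin{gather*}
\Phi_F(x,y)=(x,-s(y,x)),\\
\psi_0(x,y)=(\lambda x,z(x,y)),\qquad \psi_1(x,y)=(z(x,y),\lambda y).
\end{gather*}
By i), $\Phi_F$ is a bi-Lipschitz diffeomorphism of $Q$ onto a subset of
$\cD$. As $F\circ\Phi_F(x,y)=(y,s(x,y))$, there is also a constant $M$ with
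\begin{equation}\label{M}
\log\|DF\|\le M\quad\text{on }\Phi_F(Q),\quad\text{for all }s\in\cU .
\end{equation}

\begin{lemma}\label{key}
Let $\beta=0.027$ and $\theta=0.249$. For $s\in\cU$ the function $z$ is
symmetric, $\psi_0(\Omega)\subset J\times K$,
$\psi_1(\Omega)\subset K\times J$, and
\begin{equation}\label{lip}
\beta\,|p-p'|\le|\psi_i(p)-\psi_i(p')|\le\theta\,|p-p'|,
\qquad p,p'\in\Omega,\quad i=0,1 .
\end{equation}
If $\cU$ is small enough, $\psi_i(p)$ and $D\psi_i(p)$ are Lipschitz functions
of $(s,p)\in\cU\times Q$.
\end{lemma}

\begin{proof}
If $(x,y)\in\Omega$, then $X=\lambda x$ and $Y=\lambda y$ lie in $J$. By ii)
and iii), the equation
$$\sigma(X,Z)+\sigma(Y,Z)=0$$
has exactly one root $Z\in K$. It is symmetric in $(x,y)$, and analytic in
$(s,x,y)$ by the implicit function theorem. At $(x,y)=(1,0)$ it equals $1$, by
the definition of $\lambda$. So $Z=z(x,y)$, which proves the inclusions. The
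last assertion follows from analyticity and the compactness of $Q$.

Now take the solutions $(X,Y,Z)$ that correspond to $p$ and $p'$. By the mean
value theorem in the box $J\times J\times K$ and by iii), their difference
satisfies
$$a\,\Delta X+b\,\Delta Y+c\,\Delta Z=0,\qquad
a,b\in(0.75,\,1.2),\quad c\in(2.4,\,5.5).$$
Put $m=\max\{|\Delta X|,|\Delta Y|\}=|\lambda|\,|p-p'|$. Since $a+b<c$, we
have $|\Delta Z|\le m$. Since $a+c<9b$, we have
$|\Delta Y|\le9\max\{|\Delta X|,|\Delta Z|\}$. Therefore
$$m/9\le\max\{|\Delta X|,|\Delta Z|\}\le m .$$
The middle term is $|\psi_0(p)-\psi_0(p')|$, and $9\beta<|\lambda|<\theta$.
For $\psi_1$, exchange $X$ and $Y$.
\end{proof}

We now fix $\cU$. By the stable manifold theorem, we can choose $\varrho$ so
that $\cR^n[s]\in\cU$ for all $n\ge0$ whenever $F\in\bW(\varrho)$. For such an
$F$, put $F_n=R^n[F]$, and let $\Lambda_n$, $\Phi_n$, $\psi_i^n$ be the
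scaling, chart and presentation functions of $F_n$. On $\Omega$ we have
\begin{equation}\label{comm}
\begin{aligned}
\Phi_n\circ\psi_0^n&=\Lambda_n\circ\Phi_{n+1},\\
F_n\circ\Phi_n\circ\psi_0^n&=\Phi_n\circ\psi_1^n,\\
F_n\circ\Phi_n\circ\psi_1^n&=\Lambda_n\circ F_{n+1}\circ\Phi_{n+1}.
\end{aligned}
\end{equation}
Indeed, let $s,\lambda,z$ be those of $F_n$. By \eqref{sdef}--\eqref{mid} and
the symmetry of $z$, both sides equal $(\lambda x,-s(z,\lambda x))$ in the
first line, $(z,s(\lambda x,z))$ in the second, and
$(\lambda y,s(z,\lambda y))$ in the third.

\section{The stable set as a Cantor set}

Let $F\in\bW(\varrho)$ and $w\in\fZ_2$. By Lemma \ref{key}, the compact sets
$$\psi^n_{w_0}\circ\psi^{n+1}_{w_1}\circ\dots\circ\psi^{n+k-1}_{w_{k-1}}(Q),
\qquad k\ge1,$$
are nested and have diameter at most $2\theta^k$. Let $h_n(w)$ be their common
point. The map $h_n:\fZ_2\to Q$ is continuous, and
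\begin{equation}\label{h}
h_n(2w+i)=\psi_i^n(h_{n+1}(w)),\qquad i=0,1 .
\end{equation}
It is injective, because at each level the two presentation functions are
injective and have disjoint images. So $g_n=\Phi_n\circ h_n$ is a
homeomorphism of $\fZ_2$ onto a Cantor set
$$\cC^\infty_{F_n}=g_n(\fZ_2)\subset\Phi_n(Q).$$
The following proposition proves parts 2) and 3) of the Main Theorem.

\begin{prop}\label{cantor}
We have $\dim_H\cC_F^\infty<1/2$, and $F_n(g_n(w))=g_n(w+1)$ for all $n\ge0$
and $w\in\fZ_2$.
\end{prop}

\begin{proof}
The set $\cC_F^\infty$ is covered by $2^k$ sets of diameter at most
$\const\theta^k$. Its dimension is therefore at most
$\log2/\log(1/\theta)$, and $\theta<1/4$.

By \eqref{comm} and \eqref{h},
\begin{gather*}
g_n(2w)=\Lambda_n(g_{n+1}(w)),\qquad F_n(g_n(2w))=g_n(2w+1),\\
F_n(g_n(2w+1))=\Lambda_n\bigl(F_{n+1}(g_{n+1}(w))\bigr).
\end{gather*}
The second identity is the claim for even arguments. If the claim holds for
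$w$ at level $n+1$, the other two give
$$F_n(g_n(2w+1))=\Lambda_n(g_{n+1}(w+1))=g_n(2w+2).$$
By induction on $w$, the claim holds at all levels for all integers $w\ge0$.
These are dense in $\fZ_2$.
\end{proof}

The points $g_n(0)=\Lambda_n(g_{n+1}(0))$ form a bounded sequence, so they all
equal $(0,0)$. Thus $\cC_F^\infty$ is the closure of the orbit of the origin,
which is the set considered in \cite{GJ2}.

\section{The stable set as a limit of hyperbolic sets}

\begin{lemma}\label{double}
Let $Y\subset\Omega$, and suppose that $X=\Phi_{n+1}(Y)$ is a compact
invariant set of $F_{n+1}$ in its domain of analyticity. Then
$$X^+=\Phi_n\bigl(\psi_0^n(Y)\cup\psi_1^n(Y)\bigr)\subset\Phi_n(Q)$$
is a compact invariant set of $F_n$, and
$\chi(F_n,X^+)=\frac12\chi(F_{n+1},X)$. If $X$ is hyperbolic, so is $X^+$.
\end{lemma}

\begin{proof}
By \eqref{comm}, $X^+$ is the disjoint union of $\Lambda_n(X)$ and
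$F_n(\Lambda_n(X))$, and $F_n^2\circ\Lambda_n=\Lambda_n\circ F_{n+1}$ near
$X$. So $F_n$ exchanges the two parts, and near each of them $F_n^2$ is
smoothly conjugate to $F_{n+1}$ near $X$. Smooth conjugacies preserve $\chi$
and hyperbolicity. Finally, $\chi(F_n^2,X^+)=2\chi(F_n,X^+)$, and an invariant
set of $F_n$ that is hyperbolic for $F_n^2$ is hyperbolic for $F_n$.
\end{proof}

\begin{prop}
For $F\in\bW(\varrho)$, all Lyapunov exponents on $\cC_F^\infty$ vanish, and
part 1) of the Main Theorem holds.
\end{prop}

\begin{proof}
By \eqref{h}, $\cC^\infty_{F_n}=(\cC^\infty_{F_{n+1}})^+$. Lemma \ref{double}
and \eqref{M} give
$$\chi(F,\cC_F^\infty)=2^{-k}\chi(F_k,\cC^\infty_{F_k})\le2^{-k}M$$
for every $k$, so the exponents vanish.

Let $H_{F_k}$ be the hyperbolic set provided by Theorem \ref{horse}. Its
points and their images are real, so \eqref{sdef} shows that
$H_{F_k}=\Phi_k(Y)$ for some $Y\subset\Omega$. Applying Lemma \ref{double} to
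it $k\ge1$ times, we obtain an invariant hyperbolic set $\cC_F^k$ of $F$. The
bound \eqref{M} is available after the first application, so
$\chi(F,\cC_F^k)\le2^{1-k}M$. Both $\cC_F^k$ and $\cC_F^\infty$ are contained
in the union of the $2^k$ sets
$$\Phi_0\circ\psi^0_{w_0}\circ\dots\circ\psi^{k-1}_{w_{k-1}}(\Omega),$$
and both meet each of them. By \eqref{lip}, the Hausdorff distance between
$\cC_F^k$ and $\cC_F^\infty$ is at most $\const\theta^k$.
\end{proof}

\section{``Weak'' rigidity}

Bi-Lipschitz maps preserve Hausdorff dimension, so the next two statements
prove part 4) and complete the proof of the Main Theorem. Objects associated
with $\tilde F$ carry a tilde.

\begin{prop}\label{rigid}
If $\omega\le1/10$ and $F,\tilde F\in\bW_\omega(\varrho)$, then the conjugacy
$\tilde g_0\circ g_0^{-1}:\cC_F^\infty\to\cC_{\tilde F}^\infty$ is
bi-Lipschitz.
\end{prop}

\begin{proof}
Constants in this proof depend only on $F$ and $\tilde F$. By Lemma \ref{key},
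$\psi_i^n$ and $\tilde\psi_i^n$ differ by at most $\const\omega^n$ in
$C^1(Q)$. By \eqref{h}, the bounded sequence $d_n=\max|h_n-\tilde h_n|$
satisfies $d_n\le\theta d_{n+1}+\const\omega^n$. Hence
$d_n\le\const\omega^n$.

For $a\ne b$ in $\fZ_2$, put
$$v=h_n(a)-h_n(b),\qquad \tilde v=\tilde h_n(a)-\tilde h_n(b),\qquad
E_n(a,b)=\frac{|v-\tilde v|}{|\tilde v|}.$$
If $a-b$ is odd, one of $\tilde h_n(a)$, $\tilde h_n(b)$ lies in $J\times K$
and the other in $K\times J$. Then $|\tilde v|\ge0.35$, and
\begin{equation}\label{odd}
E_n(a,b)\le2d_n/0.35\le\const\omega^n .
\end{equation}

Otherwise $a=2a'+i$ and $b=2b'+i$ with $i\in\{0,1\}$. Let $v'$, $\tilde v'$ be
the vectors that correspond to $a',b'$ at level $n+1$. By \eqref{h}, $v=Av'$,
where $A$ is the average of $D\psi_i^n$ over the segment from $h_{n+1}(b')$ to
$h_{n+1}(a')$. Likewise $\tilde v=\tilde A\tilde v'$. The two segments lie in
$Q$, and their corresponding points are within $d_{n+1}$ of each other. So
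$\|A-\tilde A\|\le\const\omega^n$ by Lemma \ref{key}. Using \eqref{lip}, we get
$$|v-\tilde v|\le|A(v'-\tilde v')|+|(A-\tilde A)\tilde v'|
\le\theta\,|v'-\tilde v'|+\const\omega^n|\tilde v'|$$
and $|\tilde v|\ge\beta|\tilde v'|$. Therefore
\begin{equation}\label{even}
E_n(a,b)\le\frac\theta\beta\,E_{n+1}(a',b')+\const\omega^n .
\end{equation}

Start at $n=0$, apply \eqref{even} until the first digit in which $a$ and $b$
differ, and then apply \eqref{odd}. Since $\theta\omega/\beta<0.93$,
$$E_0(a,b)\le\const\sum_{n\ge0}(\theta\omega/\beta)^n<\infty$$
uniformly in $a$ and $b$. Thus
$|h_0(a)-h_0(b)|\le\const|\tilde h_0(a)-\tilde h_0(b)|$. Exchanging $F$ and
$\tilde F$ gives the opposite inequality, and the charts $\Phi_0$,
$\tilde\Phi_0$ are bi-Lipschitz on $Q$.
\end{proof}

\begin{lemma}
The right-hand side of \eqref{omega} is less than $1/10$.
\end{lemma}

\begin{proof}
Let $B=\Lambda_*DF_*(p)$ at the point $p=\Phi_{F_*}(1,0)\in\cD$. Then
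$|\det B|=|\lambda_*|\mu_*$. Differentiating $u=-s^*(y,x)$ with respect to $x$
at fixed $u$, and using \eqref{close} with $q_1(0,1)=0.97$ and $q_2(0,1)=2$,
we find
$$|B_{11}|=|\lambda_*|\,\frac{\sigma_2(0,1)}{\sigma_1(0,1)}
>\frac{1.84}{1.13}\,|\lambda_*|>1.6\,|\lambda_*| .$$
One entry of $B^{-1}$ is $B_{11}/\det B$. So the second ratio in \eqref{omega}
is at most
\[
\frac1{\|B\|\,\|B^{-1}\|}\le\frac{|\det B|}{B_{11}^2}
<\frac{\mu_*}{2.56\,|\lambda_*|}<\frac{0.25}{2.56}<\frac1{10}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The contraction in Lemma \ref{key} is a maximum principle. Along an orbit, a
position in $K$ whose two neighbors lie in $J$ moves no more than the larger
of their displacements, because $0<\sigma_1<\sigma_2$ on $J\times K$. The
resulting factor $|\lambda|$ cannot be improved, since $\psi_0$ multiplies the
first coordinate by $\lambda$. The value $0.249$ itself is not new: it is
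quoted in \cite{GJM} as a computer bound on the contraction rate of fourfold
compositions in the variables $(x,u)$.

The threshold $1/10$ has not been optimized, and Proposition \ref{rigid} needs
only $\omega<\beta/\theta$. The $C^{1+\alpha}$ rigidity on the whole stable
manifold proved in \cite{GJM} goes beyond the theorem of \cite{GJ2}. It uses
the finer spectral information of \cite{GJ3}, and we have not reproved it.

\end{document}
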